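\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqq}{\mathbb F_{q^2}}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
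\newcommand{\fC}{\mathfrak C}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ha}{\tfrac12}

\title{Hemisystems of the Hermitian Surface Admitting $\PSL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hemisystems of the Hermitian surface $\cU_3$ of $\PG(3,q^2)$ admitting the group $\PSL(2,q)\times C_{(q+1)/2}$ are known to exist when $q$ is a prime of the form $n^2+1$. We determine all hemisystems admitting this group, for every odd prime power $q>3$. They exist if and only if $q=n^2+1$ or $2q=n^2+1$, and for $q>5$ they are projectively unique. The second case gives new hemisystems, for $q=13,25,41,61,113,\ldots$, with the larger group $\PGL(2,q)\times C_{(q+1)/2}$. We obtain two more new families. One has group $\PSL(2,q)\times C_{(q+1)/4}$, where $q=2n^2+1$ with $n$ odd. The other has group $\PGL(2,q)\times C_{(q+1)/6}$, where $2q=n^2+1$ with $3\mid n$. All of them come from a description, in terms of sign functions on $\Fqq^*$, of the hemisystems left invariant by the group $\PSL(2,q)$ of a conic.
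\end{abstract}

\section{Introduction}
A hemisystem of the Hermitian surface $\cU_3$ of $\PG(3,q^2)$, $q$ odd, is a set of generators containing half of the generators through each point. Every hemisystem yields a partial quadrangle, strongly regular graphs and a cometric association scheme; see \cite{cp,blmx}. The first example, for $q=3$, is due to Segre \cite{segre}, and the first infinite family, with group $\PSL(2,q^2)$, to Cossidente and Penttila \cite{cp}. Bamberg, Giudici and Royle \cite{bgr1,bgr2} gave a construction for all flock quadrangles, whose hemisystems admit an elementary abelian group of order $q^2$. Further infinite families were found by Bamberg, Lee, Momihara and Xiang \cite{blmx}, with a cyclic group of order $\frac14(q^3+1)$ for $q\equiv3\pmod 4$, and by Cossidente and Pavese \cite{cpa}, with a group of order $q^2(q+1)$.

Korchm\'aros, Nagy and Speziali \cite{kns} used the Fuhrmann--Torres maximal curve to construct a hemisystem admitting $\PSL(2,q)\times C_{(q+1)/2}$ whenever $q$ is a prime of the form $1+16a^2$. Pallozzi Lavorante and Smaldore \cite{ps} extended that construction to the primes $1+4a^2$, which to our knowledge is the best result so far. The case of a proper prime power was left open in \cite[Section 8]{kns}.

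Here we start from the group instead of the curve. We view a hemisystem as a function with values $\pm1$ on the generators whose sum over the generators through each point is zero. We find all solutions of this linear system that are invariant under the group $\PSL(2,q)$ of a conic, and then select those with values $\pm1$. In this way we also reach hemisystems that the construction in \cite{kns,ps} does not produce. Our main result is the following.

\begin{theorem}\label{main}
Let $q>3$ be an odd prime power. The Hermitian surface $\cU_3$ of $\PG(3,q^2)$ has a hemisystem admitting a subgroup of $\PGU(4,q)$ isomorphic to $\PSL(2,q)\times C_{(q+1)/2}$ if and only if, for some integer $n$,
$$\text{\rm(i)}\ \ q=n^2+1\qquad\text{or}\qquad\text{\rm(ii)}\ \ 2q=n^2+1.$$
For $q>5$ this hemisystem is unique up to projective equivalence. Its full stabilizer in $\PGU(4,q)$ is $\PSL(2,q)\times C_{(q+1)/2}$ in case {\rm(i)}, and $\PGL(2,q)\times C_{(q+1)/2}$ in case {\rm(ii)}.
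\end{theorem}

Existence in case (i) is the theorem of \cite{kns,ps}, for which we obtain an independent proof. Case (ii) is new for $q>5$. Below $1000$, it adds to the nine known values of $q$ the eleven values
$$13,\ 25,\ 41,\ 61,\ 113,\ 181,\ 313,\ 421,\ 613,\ 761,\ 841.$$
Two more families appear when the cyclic factor is smaller. The first of them has $q\equiv3\pmod4$, and begins with $q=19,163,243,883$.

\begin{theorem}\label{main4}
Let $q>7$ be a prime power with $q\equiv3\pmod4$. Then $\cU_3$ has a hemisystem admitting a subgroup of $\PGU(4,q)$ isomorphic to $\PSL(2,q)\times C_{(q+1)/4}$ if and only if $q=2n^2+1$ for some integer $n$. This hemisystem is unique up to projective equivalence, and that subgroup is its full stabilizer in $\PGU(4,q)$.
\end{theorem}

\begin{theorem}\label{main6}
Let $q>5$ be a prime power such that $2q=n^2+1$ with $3\mid n$. Then $\cU_3$ has a hemisystem whose full stabilizer in $\PGU(4,q)$ is $\PGL(2,q)\times C_{(q+1)/6}$.
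\end{theorem}

The stabilizers show that none of these hemisystems belongs to the infinite families quoted above. We do not prove that infinitely many $q$ occur. Indeed, for the group $\PSL(2,q)\times C_{(q+1)/2}$, Theorem \ref{main} shows this question to be equivalent to an open problem of Landau type.

Section \ref{back} collects the background, and Section \ref{gen} introduces coordinates for the generators. In Section \ref{inv} the hemisystems admitting the group of a conic are described by Conditions (A), (B) and (C); see Theorem \ref{crit}. In Section \ref{eis} these conditions are solved, by means of Eisenstein sums, in the cases we need. Section \ref{groups} shows that no other embedding of our groups has to be considered, and it bounds the full stabilizers. The proofs are completed in Section \ref{proofs}.

\section{Background on Hermitian surfaces and hemisystems}\label{back}
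Throughout, $q=p^h>3$ with $p$ an odd prime, $\bar z=z^q$, and $\eta$ is the quadratic character of $\Fq$. We fix $\theta\in\Fqq^*$ with $\bar\theta=-\theta$, so that $\omega=\theta^2$ is a non-square in $\Fq$. We take $\cU_3$ with equation $\sum_{i=0}^3X_i^{q+1}=0$.

The surface has $(q^3+1)(q+1)$ generators, and the $q+1$ generators through a point form a \emph{pencil}. The stabilizer of a point of $\cU_3$ in $\PGU(4,q)$ induces on its pencil the group $\PGL(2,q)$ in its natural action. The graph on the generators in which concurrent generators are adjacent is strongly regular, with valency $q^3+q$ and further eigenvalues $q-1$ and $-(q^2+1)$; see \cite{pt,taylor}.

Call a rational-valued function on the generators \emph{balanced} if its sum over every pencil is zero, and let $\cB$ be the $\mathbb Q$-vector space of balanced functions. We identify a set of generators with the function which is $1$ on it and $-1$ elsewhere. The hemisystems are then the elements of $\cB$ with values $\pm1$. The next lemma is Benson's counting argument \cite{benson}.

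\begin{lemma}\label{trace}
Suppose that $\gamma\in\PGU(4,q)$ fixes exactly $k_0$ generators, and that exactly $k_1$ generators, the fixed ones included, meet their image. Then the trace of $\gamma$ on $\cB$ is $(q^3+1+qk_0-k_1)/(q^2+q)$.
\end{lemma}
\begin{proof}
Let $N$ be the point-generator incidence matrix, $M$ the adjacency matrix of the above graph, and $J$ the all-one matrix. As $N^TN=(q^2+1)I+M$, the space $\cB=\ker N$ is the eigenspace of $M$ for $-(q^2+1)$. The orthogonal projection onto it is
$$\frac1{q^2+q}\Big(\frac1{q+1}J+(q-1)I-M\Big).$$
Multiply by the permutation matrix of $\gamma$ and take the trace.
\end{proof}

\begin{lemma}\label{pel}
Let $\gamma\in\PGU(4,q)$ be a $p$-element preserving a hemisystem. If $\gamma$ fixes a point $P\in\cU_3$, then it fixes every generator through $P$. In particular, no non-trivial elation in $\PGU(4,q)$ preserves a hemisystem.
\end{lemma}
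\begin{proof}
Otherwise $\gamma$ fixes one generator through $P$ and permutes the others in cycles of length $p$. This is impossible, as $\ha(q+1)\not\equiv0,1\pmod p$. A non-trivial elation with centre $R$ fixes any point $P\ne R$ on a generator through $R$, but moves the generators through $P$ other than $PR$.
\end{proof}

We also need the following classical facts.

\begin{result}[{\cite[II.8 and V.25]{huppert}, \cite{bn}}]\label{sl2}
\leavevmode
\begin{itemize}
\item[\rm(i)] The non-trivial elements of $\PGL(2,q)$ are partitioned by its $q+1$ Sylow $p$-subgroups, $\ha q(q+1)$ cyclic subgroups of order $q-1$, and $\ha q(q-1)$ cyclic subgroups of order $q+1$. Each of these cyclic groups of order $q\pm1$ meets $\PSL(2,q)$ in its subgroup of index $2$.
\item[\rm(ii)] A subgroup of $\PGL(2,q)$ of order prime to $p$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.
\item[\rm(iii)] A perfect central extension of $\PSL(2,q)$ with kernel of order prime to $p$ is a quotient of $\SL(2,q)$.
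\item[\rm(iv)] Up to field automorphisms, the non-trivial irreducible $\overline{\mathbb F}_q\SL(2,q)$-modules of dimension at most $3$ are the natural module and its symmetric square. The central involution acts on them as $-I$ and $I$, respectively.
\end{itemize}
\end{result}

\begin{result}[{\cite{mitchell}; see also \cite[Tables 8.5 and 8.6]{bhr}}]\label{mit}
A proper subgroup of $\PSU(3,q)$, $q$ odd, has at least one of the following properties.
\begin{itemize}
\item[\rm(i)] It preserves a point, a line or a triangle over $\overline{\mathbb F}_q$.
\item[\rm(ii)] It embeds in $\PGU(3,q_0)$, where $q=q_0^k$ with $k\ge3$.
\item[\rm(iii)] Its order divides $216$, $720$ or $2520$.
\item[\rm(iv)] It lies in the stabilizer $\PGL(2,q)$ of a conic.
\end{itemize}
\end{result}

\section{Generators and the group $\PGL(2,q)\times C_{q+1}$}\label{gen}
Write the points of $\PG(3,q^2)$ as $(x_0,x)$ with $x\in\Fqq^3$. Let $\pi$ be the plane $X_0=0$, and $O=(1,0)$ its pole. We use the standard bilinear dot product and cross product on $\Fqq^3$, with the identity $(x\times y)\times z=(x\cdot z)y-(y\cdot z)x$. Let
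$$\cV=\{x\in\Fqq^3\mid x\ne0,\ x\cdot\bar x=0\},$$
and for $x\in\cV$ put
$$g_x=\{(0,x)\}\cup\{(1,y)\mid x\times y=\bar x\}.$$
The following lemma is an explicit form of the Klein correspondence between $\cU_3$ and the elliptic quadric $Q^-(5,q)$.

\begin{lemma}\label{klein}
The generators of $\cU_3$ are the sets $g_x$ with $x\in\cV$. Moreover, $g_x=g_{x'}$ if and only if $x'\in\Fq^*x$, and $g_x$ meets $g_{x'}$ if and only if $x\cdot\bar x'+\bar x\cdot x'=0$.
\end{lemma}
\begin{proof}
The map $y\mapsto x\times y$ has kernel $\Fqq x$, and its image is the set of vectors orthogonal to $x$, which contains $\bar x$. Hence $g_x$ is a line. If $x\times y=\bar x$, then $y\cdot\bar x=0$, and
$$x=\bar x\times\bar y=(x\times y)\times\bar y=-(y\cdot\bar y)x.$$
Thus $y\cdot\bar y=-1$, and $g_x$ lies on $\cU_3$.

Conversely, $\pi$ contains no generator. So a generator is spanned by points $(0,x)$ and $(1,y)$ with $x\cdot\bar x=y\cdot\bar x=0$ and $y\cdot\bar y=-1$. Then $x,y$ are independent and $x\times y=\mu\bar x$ for some $\mu$. From $\mu\bar\mu x=(x\times y)\times\bar y=x$ we get $\mu=\bar c/c$, with $c\in\Fqq^*$ unique up to a factor in $\Fq^*$. The generator equals $g_{cx}$ exactly for these $c$.

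Finally, if $(1,y)\in g_x$ and $(1,y')\in g_{x'}$, then $x\cdot\bar x'+\bar x\cdot x'=\det(x,x',y'-y)$. This vanishes if and only if the two lines are coplanar.
\end{proof}

For $A\in\SO(3,q)$ and $c\in\Fqq^*$, the collineation
$$[A,c]:(x_0,x)\mapsto(c^{1-q}x_0,Ax)$$
preserves $\cU_3$ and takes $g_x$ to $g_{cAx}$. These collineations form a group $\fG=\fR\times\fC_{q+1}$. Here $\fR=\SO(3,q)\cong\PGL(2,q)$ preserves the conic $x\cdot x=0$ of $\pi$, and $\fC_{q+1}$ is the cyclic group of all homologies of $\cU_3$ with centre $O$. Let $\fS=\Omega(3,q)\cong\PSL(2,q)$ be the kernel of the spinor norm on $\fR$. For $d\mid q+1$, let $\fC_d$ be the subgroup of $\fC_{q+1}$ of order $d$.

For $v\in\Fq^3$ with $v\cdot v\ne0$, let $\tau_v\in\fR$ be the involution which fixes $v$ and is $-I$ on $v^\perp$. Its spinor norm is the discriminant of $v^\perp$. Hence $\tau_v\in\fS$ if and only if $v\cdot v$ is a square in $\Fq$. The orbits of $\fR$ on the generators are governed by
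$$\nu(x)=-\ha\,x\cdot x\qquad(x\in\cV).$$
Let $\cN$ be the set of generators $g_x$ for which $\nu(x)$ is a non-square in $\Fqq$.

\begin{lemma}\label{orbits}
\leavevmode
\begin{itemize}
\item[\rm(i)] $\nu(x)=0$ if and only if $x=\lambda w$ with $\lambda\in\Fqq^*$, $w\in\Fq^3$ and $w\cdot w=0$.
\item[\rm(ii)] For each $z\in\Fqq^*$, the set of $x\in\cV$ with $\nu(x)=z$ is non-empty and is an $\fR$-orbit. In particular, $\fG$ is transitive on $\cN$.
\item[\rm(iii)] Every generator outside $\cN$ is fixed by an element of $\fR\setminus\fS$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $x=a+\theta b$ with $a,b\in\Fq^3$. The conditions $x\cdot\bar x=0$ and $\nu(x)=z$ read
$$a\cdot a=\omega\,b\cdot b,\qquad \omega\,b\cdot b+\theta\,a\cdot b=-z.$$
They prescribe the Gram matrix of $a,b$, and its determinant is $z\bar z/\omega$. If $z=0$, then $a,b$ span a totally isotropic subspace, so they are dependent. This gives (i). Every non-degenerate binary quadratic space embeds in $\Fq^3$. By Witt's theorem, two embeddings differ by an isometry, which can be taken in $\fR$ after composing with a reflection. This gives (ii), since $\nu(cx)=c^2\nu(x)$.

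If $z$ is a non-zero square in $\Fqq$ and $v=a\times b$, then $v\cdot v=z\bar z/\omega$ is a non-square in $\Fq$. So $\tau_v\notin\fS$, while $\tau_vx=-x$. If $x=\lambda w$ as in (i), then $g_x$ is fixed by the stabilizer in $\fR$ of a point of the conic, and this subgroup is not contained in $\fS$.
\end{proof}

\section{Hemisystems left invariant by $\fS$}\label{inv}
The space of $\fS$-invariant balanced functions is $\cB^+\oplus\cB^-$, where the elements of $\fR\setminus\fS$ act on $\cB^\pm$ as $\pm1$. Both summands are $\fG$-invariant.

\begin{proposition}\label{dim}
$\dim\cB^+=q+1$ and $\dim\cB^-=1$.
\end{proposition}
\begin{proof}
Let $A\in\fR$ with $A\ne I$. Its fixed space is spanned by one vector $v\in\Fq^3$, and $v\cdot v=0$ if and only if $A$ has order $p$. Let $(X-1)(X^2-sX+1)$ be its characteristic polynomial. The symmetric matrix $A+A^{-1}-sI$ is annihilated by $A-I$, so it equals $\mu vv^T$ for some $\mu\in\Fq$. Here $\mu\ne0$. For $s\ne2$ this is seen by applying the matrix to $v$, and for $s=2$ it holds because $A$ is a single Jordan block. Therefore
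$$x\cdot A\bar x+\bar x\cdot Ax=\mu(v\cdot x)^{q+1}\qquad(x\in\cV).$$
By Lemma \ref{klein}, $g_x$ meets its image if and only if $v\cdot x=0$. This equation defines a line of $\pi$, which has $1$ or $q+1$ points on $\cU_3$ according as $v\cdot v$ is zero or not. Also, $g_x$ is fixed if and only if $x$ is an eigenvector of $A$ with eigenvalue in $\Fq$. Lemma \ref{trace} now gives the following table.
$$
\begin{array}{l|c|c|c}
\text{order of }A&k_0&k_1&\text{trace on }\cB\\ \hline
1&(q^3+1)(q+1)&(q^3+1)(q+1)&q^3-q^2+q\\
p&q+1&q+1&q\\
2&(q+1)^2&(q+1)^2&2q-1\\
>2,\text{ dividing }q-1&2(q+1)&(q+1)^2&q\\
>2,\text{ dividing }q+1&0&(q+1)^2&q-2
\end{array}
$$
We sum the traces by means of Result \ref{sl2}(i), first as they are, and then with a minus sign outside $\fS$. The identity and the elements of order $p$ contribute $2q^3-q^2$. Let $\epsilon=\eta(-1)$. The involution of a cyclic subgroup of order $q\mp1$ lies in $\fS$ if and only if $\epsilon=\pm1$. Thus
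\begin{align*}
|\fR|\dim\cB^+&=2q^3-q^2+\ha q(q+1)(q^2-q-1)+\ha q(q-1)(q^2-q+1)\\
&=(q+1)(q^3-q),\\
|\fR|\dim\cB^-&=2q^3-q^2+\ha q(q+1)\big(-q+\epsilon(q-1)\big)\\
&\qquad+\ha q(q-1)\big(2-q-\epsilon(q+1)\big)=q^3-q.
\end{align*}
As $|\fR|=q^3-q$, the claim follows.
\end{proof}

\subsection{The space $\cB^-$}
\begin{lemma}\label{sigma}
$\cB^-$ is spanned by a function $\sigma$ which vanishes outside $\cN$ and has values $\pm1$ on $\cN$. It takes both values on each $\fR$-orbit in $\cN$, and it is invariant under $\fS\times\fC_{(q+1)/2}$.
\end{lemma}
\begin{proof}
Let $\sigma$ span $\cB^-$. By Lemma \ref{orbits}(iii), it vanishes outside $\cN$. Since $\cB^-$ has dimension $1$ over $\mathbb Q$, every element of $\fG$ takes $\sigma$ to $\pm\sigma$. Hence the squares in $\fG$ fix $\sigma$. Also, $|\sigma|$ is constant on $\cN$ by Lemma \ref{orbits}(ii), and we scale this constant to $1$. Both signs occur on each $\fR$-orbit in $\cN$ by the definition of $\cB^-$.
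\end{proof}

\subsection{The space $\cB^+$}
Let $\Phi$ be the space of functions $\varphi:\Fqq^*\to\mathbb Q$ such that $\varphi(tz)=\eta(t)\varphi(z)$ for all $t\in\Fq^*$. It has dimension $q+1$. For $\varphi\in\Phi$, define $T\varphi\in\Phi$ by
$$T\varphi(z)=\sum_{t\in\Fq}\varphi\big(z(1+t\theta)\big),$$
and define a function on the generators by
$$
f_\varphi(g_x)=\begin{cases}
\varphi(\nu(x))&\text{if }\nu(x)\ne0,\\
-T\varphi(\lambda^2)&\text{if }x=\lambda w\text{ as in Lemma \ref{orbits}(i)}.
\end{cases}
$$
This is well defined, since $g_x$ determines $\nu(x)$, or $\lambda^2$, up to a square of $\Fq^*$. With $\varphi_c(z)=\varphi(c^2z)$, we have
\begin{equation}\label{equiv}
f_\varphi(g_{cAx})=f_{\varphi_c}(g_x)\qquad\text{and}\qquad\varphi_\theta=-\varphi.
\end{equation}

\begin{proposition}\label{plus}
The map $\varphi\mapsto f_\varphi$ is an isomorphism from $\Phi$ onto $\cB^+$.
\end{proposition}
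\begin{proof}
The map is injective by Lemma \ref{orbits}(ii), and $f_\varphi$ is $\fR$-invariant. By Proposition \ref{dim}, it suffices to show that $f_\varphi$ sums to zero on the pencil of each point $P\in\cU_3$. For most points we find an involution which fixes $P$ and changes the sign of $f_\varphi$. This is the idea behind Condition (E) of \cite{kns}.

\emph{Case} (I): $P\in\pi$. Then $[I,\theta]$ fixes $P$, and it takes $f_\varphi$ to $-f_\varphi$ by (\ref{equiv}). So the sum is zero.

\emph{Case} (II): $P=(1,y)$, and $y\cdot v=0$ for some $v\in\Fq^3$ with $v\cdot v\ne0$. Then $[\tau_v,\theta]$ takes $(1,y)$ to $(-1,-y)$, and the same argument applies.

\emph{Case} (III): $P=(1,y)$ is not as in Case (II). The equation $y\cdot w=0$ imposes at most two linear conditions on $w\in\Fq^3$. So it has a solution $w\ne0$, and necessarily $w\cdot w=0$. Choose $w'\in\Fq^3$ with $w'\cdot w'=0$ and $w\cdot w'=1$, and let $e=w\times w'$. Then
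$$e\cdot e=-1,\qquad w\times e=w,\qquad e\times w'=w'.$$
From $y\cdot w=0$ and $y\cdot\bar y=-1$ we get $y=s(e+bw)$ with $s,b\in\Fqq$ and $s\bar s=1$. By (\ref{equiv}), $\fC_{q+1}$ permutes the functions $f_\varphi$, so we may assume $s=1$. Write $b=b_1+\theta b_2$ with $b_1,b_2\in\Fq$. Here $b_2\ne0$, for otherwise $y\in\Fq^3$ and we are in Case (II). Since
$$(\alpha w+\beta e+\gamma w')\times y=(\alpha-\beta b)w-\gamma be-\gamma w',$$
the equation $x\times y=\bar x$ is satisfied by $w$ and by the vectors
$$x_t=(t+\ha\theta b\bar b)\,w+\theta\bar b\,e+\theta w'\qquad(t\in\Fq).$$
These give the $q+1$ generators through $P$. Now $x_t\cdot x_t=2\theta t+\omega\bar b(b-\bar b)$, whence
$$\nu(x_t)=(\omega b_2)^2-\theta(t+\omega b_1b_2).$$
As $t$ ranges over $\Fq$, $\nu(x_t)$ ranges over $(\omega b_2)^2(1+\Fq\theta)$. Therefore
$$\sum_{t\in\Fq}f_\varphi(g_{x_t})=T\varphi(1)=-f_\varphi(g_w),$$
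as required.
\end{proof}

\subsection{Conditions (A), (B) and (C)}
\begin{theorem}\label{crit}
The $\fS$-invariant hemisystems of $\cU_3$ are exactly the functions $f_\varphi+\kappa\sigma$, with $\varphi\in\Phi$ and $\kappa\in\mathbb Q$, which satisfy
\begin{itemize}
\item[\rm(A)] $T\varphi(z)=\pm1$ for every square $z\in\Fqq^*$,
\end{itemize}
together with one of the following conditions:
\begin{itemize}
\item[\rm(B)] $\kappa=0$, and all values of $\varphi$ are $\pm1$;
\item[\rm(C)] $\kappa=\pm1$, and $\varphi$ is $\pm1$ on the squares and $0$ on the non-squares of $\Fqq^*$.
\end{itemize}
Such a hemisystem is preserved by $[A,c]\in\fG$ if and only if $\varphi_c=\varphi$ and $[A,c]$ fixes $\kappa\sigma$.
\end{theorem}
\begin{proof}
By Lemma \ref{sigma} and Proposition \ref{plus}, every $\fS$-invariant balanced function is uniquely of the form $f=f_\varphi+\kappa\sigma$. On the generators with $\nu(x)=0$, the values of $f$ are the numbers $-T\varphi(\lambda^2)$ with $\lambda\in\Fqq^*$. On those with $\nu(x)=z$, a non-zero square, its value is $\varphi(z)$. On those with $\nu(x)=z$, a non-square, it takes both values $\varphi(z)+\kappa$ and $\varphi(z)-\kappa$. These two numbers lie in $\{1,-1\}$ if and only if $(\varphi(z),\kappa)$ is $(\pm1,0)$ or $(0,\pm1)$. The last claim follows from (\ref{equiv}).
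\end{proof}

\begin{remark}
For $(1,y)\in g_x$ we have $(x\cdot y)^2-(x\cdot x)(y\cdot y)=-\bar x\cdot\bar x$. So $\cN$ consists of the generators which meet the cone $X_1^2+X_2^2+X_3^2=0$ in two conjugate points over $\mathbb F_{q^4}$. These are the imaginary chords of the pair of Fuhrmann--Torres curves used in \cite{kns}, and the construction given there falls under Condition (C). Case (ii) of Theorem \ref{main} comes from Condition (B).
\end{remark}

\section{Condition (A) and Eisenstein sums}\label{eis}
Fix a primitive element $\rho$ of $\Fqq$ and write $\varphi[k]=\varphi(\rho^k)$. Let $m\in\{2,4,6\}$ divide $q+1$. The group $\fC_{(q+1)/m}$ is generated by $[I,\rho^m]$, and it fixes $\sigma$. So it preserves a hemisystem $f_\varphi+\kappa\sigma$ if and only if $\varphi[k+2m]=\varphi[k]$ for all $k$. On the other hand, $\varphi\in\Phi$ means that $\varphi[k+q+1]=-\varphi[k]$. As $\varphi\ne0$, it follows that $(q+1)/m$ must be odd, that is,
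\begin{equation}\label{cong}
q\equiv m-1\pmod{2m}.
\end{equation}
Assume (\ref{cong}). The two conditions on $\varphi$ then amount to $\varphi[k+m]=-\varphi[k]$.

Let $n_k$ be the number of $t\in\Fq$ with $1+t\theta\in\rho^k\langle\rho^{2m}\rangle$, and let $a_k=n_k-n_{k+m}$. The map $z\mapsto z^q$ interchanges $1+t\theta$ and $1-t\theta$. Hence
\begin{equation}\label{sym}
a_{k+m}=-a_k,\qquad a_{(m-1)k}=a_k,\qquad a_0\text{ is odd}.
\end{equation}
For the last claim, note that the non-zero $t$ counted by $n_0$ or by $n_m$ come in pairs $\pm t$. Furthermore,
\begin{equation}\label{conv}
T\varphi(\rho^j)=\sum_{k=0}^{m-1}a_k\,\varphi[j+k].
\end{equation}
For $\zeta\in\mathbb C$ with $\zeta^m=-1$, the character $\psi$ of $\Fqq^*$ with $\psi(\rho)=\zeta$ restricts to $\eta$ on $\Fq^*$. Its \emph{Eisenstein sum} is
$$E(\psi)=\sum_{t\in\Fq}\psi(1+t\theta)=\sum_{k=0}^{m-1}a_k\zeta^k.$$
Let $\psi_4,\psi_8,\psi_{12}$ be the characters with $\zeta=i$, $(1+i)/\sqrt2$, $(\sqrt3+i)/2$, respectively. From (\ref{sym}),
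\begin{equation}\label{vals}
\begin{array}{ll}
m=2:&E(\psi_4)=a_0+a_1i;\\
m=4:&a_2=0,\quad a_3=a_1,\quad E(\psi_8)=a_0+a_1\sqrt{-2};\\
m=6:&a_4=-a_2,\quad a_5=a_1,\quad E(\psi_{12})=(a_0+a_2)+(a_1+a_3)i.
\end{array}
\end{equation}
Let $R=\mathbb Z[i]$ for $m=2,6$, and $R=\mathbb Z[\sqrt{-2}]$ for $m=4$. The next lemma is classical; see \cite[Chapter 12]{bew}. These sums, and the prime powers in Theorem \ref{main}, also occur in the work of Momihara and Suda \cite{ms} and of Hirasaka, Momihara and Suda \cite{hms} on the excess of conference and Hadamard matrices.

\begin{lemma}\label{gauss}
$E(\psi_{2m})$ is an element of $R$ of norm $q$. If also $p\equiv m-1\pmod{2m}$, then up to units and complex conjugation it is the unique element of $R$ of norm $q$ which is not divisible by $p$.
\end{lemma}
\begin{proof}
Let $\psi=\psi_{2m}$, and let $\chi$ be the canonical additive character of $\Fq$. Every $z\in\Fqq^*$ is uniquely of the form $s(1+t\theta)$ or $s\theta$, with $s\in\Fq^*$ and $t\in\Fq$. So the Gauss sums of $\psi$ and $\eta$ are related by
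$$G(\psi)=\sum_{z}\psi(z)\chi(z+\bar z)=E(\psi)\sum_s\eta(s)\chi(2s)=\eta(2)E(\psi)G(\eta).$$
As $|G(\psi)|=q$ and $|G(\eta)|=\sqrt q$, the first claim follows. This computation and (\ref{vals}) are valid for $q=3$ as well.

If $p\equiv m-1\pmod{2m}$, then $2m$ divides $p^2-1$, and $\psi$ is the lift of the corresponding character of $\mathbb F_{p^2}$. Let $\varpi\in R$ be the Eisenstein sum of the latter, so that $|\varpi|^2=p$. Also, $\eta$ is the lift of the Legendre symbol. By the Davenport--Hasse theorem \cite[Theorem 11.5.2]{bew}, lifting a character to an extension of degree $h$ raises its Gauss sum to the $h$-th power, up to sign. Hence $E(\psi)=\pm\varpi^h$. Since $p$ is odd, $\varpi$ and its complex conjugate are non-associated primes of the unique factorization domain $R$. The second claim follows.
\end{proof}

\subsection{Case of $m=2$}
\begin{proposition}\label{m2}
A hemisystem invariant under $\fS\times\fC_{(q+1)/2}$ exists if and only if $q=n^2+1$ or $2q=n^2+1$ for some integer $n$. For $q>5$ these hemisystems form one $\fG$-orbit. Their stabilizer in $\fG$ is $\fS\times\fC_{(q+1)/2}$ in the former case, and $\fR\times\fC_{(q+1)/2}$ in the latter.
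\end{proposition}
\begin{proof}
Either equation makes $-1$ a square modulo $p$, and so forces $p\equiv1\pmod4$. In view of (\ref{cong}), we may therefore assume $q\equiv1\pmod4$. Then $q=a_0^2+a_1^2$ with $a_0$ odd. By (\ref{conv}), Condition (A) is the single equation
$$a_0\varphi[0]+a_1\varphi[1]=\pm1.$$

Under Condition (C), it says that $a_0=\pm1$, whence $q=a_1^2+1$. Conversely, let $q=n^2+1$. Then $n$ is even, and Lemma \ref{gauss}, applied to $1+ni$, gives $a_0=\pm1$. The choices of $\varphi[0]$ and $\kappa$ give exactly four hemisystems.

Under Condition (B), the equation can be satisfied if and only if $|a_0|-|a_1|=\pm1$. In that case $2q=(|a_0|+|a_1|)^2+1$. Conversely, let $2q=n^2+1$. Then $\ha(n+1)+\ha(n-1)i$ has norm $q$ and is not divisible by $p$, so Lemma \ref{gauss} gives $|a_0|-|a_1|=\pm1$. As $|a_0|+|a_1|>1$, there are exactly two solutions $\pm\varphi$.

Both cases occur together only if $|a_0|=1$ and $|a_1|=2$, that is, $q=5$. Finally, $\varphi_c=\varphi$ if and only if $c$ is a square. By Theorem \ref{crit} and Lemma \ref{sigma}, the stabilizers in $\fG$ are as stated. Their indices are $4$ and $2$, so $\fG$ is transitive on the hemisystems in each case.
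\end{proof}

\begin{example}
Let $q=13$ and $\omega=2$. Put $D=\{1,2,3,5,6,9\}\subset\mathbb F_{13}$, and let $\varphi(z)=1$ or $-1$ according as $z\bar z\in D$ or not. For $t=0,\pm1,\ldots,\pm6$, the norm $1-2t^2$ of $1+t\theta$ equals $1,12,6,9,8,3,7$. Thus $T\varphi(1)=1$. The resulting hemisystem consists of the generators $g_x$ with $\nu(x)^{14}\in D$, together with the generators $g_{\lambda w}$ with $\lambda$ a non-square in $\mathbb F_{169}$. It admits $\PGL(2,13)\times C_7$.
\end{example}

\subsection{Case of $m=4$}
\begin{proposition}\label{m4}
Let $q\equiv3\pmod4$. A hemisystem invariant under $\fS\times\fC_{(q+1)/4}$ exists if and only if $q=2n^2+1$ for some integer $n$. These hemisystems form one $\fG$-orbit, and their stabilizer in $\fG$ is $\fS\times\fC_{(q+1)/4}$.
\end{proposition}
\begin{proof}
If $q=2n^2+1$, then $n$ is odd, so $q\equiv3\pmod8$ and hence $p\equiv3\pmod8$. In view of (\ref{cong}), we may therefore assume $q\equiv3\pmod8$. Then $q=a_0^2+2a_1^2$, and Condition (A) reads
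$$a_0\varphi[0]+a_1(\varphi[3]+\varphi[1])=\pm1,\qquad a_0\varphi[2]+a_1(\varphi[3]-\varphi[1])=\pm1.$$
Under Condition (B), one of $\varphi[3]\pm\varphi[1]$ is $0$ and the other is $\pm2$. Then $|a_0|=1$ and $|a_1|\le1$, contradicting $q>3$. Under Condition (C), the equations say that $a_0=\pm1$. By Lemma \ref{gauss}, this holds if and only if $q=2n^2+1$. The choices of $\varphi[0]$, $\varphi[2]$ and $\kappa$ then give eight hemisystems.

The even shifts modulo $8$ form a cyclic group of order $4$, whose involution takes $\varphi$ to $-\varphi$. So $\varphi_c=\varphi$ if and only if $c\in\langle\rho^4\rangle$. The stabilizer in $\fG$ is therefore $\fS\times\fC_{(q+1)/4}$, which has index $8$.
\end{proof}

\subsection{Case of $m=6$}
\begin{proposition}\label{m6}
If $2q=n^2+1$ with $3\mid n$, then there is a hemisystem whose stabilizer in $\fG$ is $\fR\times\fC_{(q+1)/6}$.
\end{proposition}
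\begin{proof}
Here $p\equiv1\pmod4$ and $q\equiv2\pmod3$, so $p\equiv q\equiv5\pmod{12}$. Let $(\xi_0,\xi_4,\xi_8)=(1,1,-1)$, with indices modulo $12$, and let $\delta=\pm1$. Define $\varphi$ by
$$\varphi[j]=\xi_j,\quad\varphi[j+3]=\delta\xi_j\quad(j=0,4,8),\qquad\varphi[k+6]=-\varphi[k].$$
With $\kappa=0$, Condition (B) holds. Put $r=a_0+\delta a_3$ and $s=a_2+\delta a_1$. By (\ref{conv}) and (\ref{vals}),
$$T\varphi(\rho^j)=-T\varphi(\rho^{j+6})=r\xi_j-s(\xi_{j+4}+\xi_{j+8})\qquad(j=0,4,8).$$
In terms of the present $a_k$ we have $E(\psi_4)=(a_0-2a_2)+(2a_1-a_3)i$. Hence
$$r-2s=\operatorname{Re}E(\psi_4)-\delta\operatorname{Im}E(\psi_4),\qquad r+s=\operatorname{Re}E(\psi_{12})+\delta\operatorname{Im}E(\psi_{12}).$$
By Lemma \ref{gauss}, both sums equal $\ha(n+1)+\ha(n-1)i$ up to units and conjugation. So we can choose $\delta$ with $r-2s=\pm1$, and we have $r+s\in\{\pm1,\pm n\}$. These two integers are congruent modulo $3$, and $3\mid n$, so they are equal. Thus $s=0$ and $r=\pm1$, and Condition (A) holds.

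The even shifts modulo $12$ form a cyclic group of order $6$, and neither the shift by $4$ nor the shift by $6$ preserves $\varphi$. So $\varphi_c=\varphi$ if and only if $c\in\langle\rho^6\rangle$, and Theorem \ref{crit} gives the stabilizer.
\end{proof}

\section{Collineation groups of the hemisystems}\label{groups}
In this section, orthogonality refers to the Hermitian form $\langle\ ,\ \rangle$ of $\cU_3$.

\subsection{Embeddings of $\PSL(2,q)\times C_d$}
\begin{proposition}\label{conj}
Let $d\ge3$ divide $q+1$. A subgroup of $\PGU(4,q)$ which is isomorphic to $\PSL(2,q)\times C_d$ and preserves a hemisystem is conjugate to $\fS\times\fC_d$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the commutator subgroup of the preimage of the first factor in $\GU(4,q)$. By Result \ref{sl2}(iii), $\Lambda$ is a quotient of $\SL(2,q)$, and the central involution of $\SL(2,q)$ acts as $\pm I$. Let $\gamma\in\GU(4,q)$ represent a generator of the second factor. Taking commutators with $\gamma$ is a homomorphism from the perfect group $\Lambda$ to the scalars, so $\gamma$ centralizes $\Lambda$.

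Over $\overline{\mathbb F}_q$, the matrix $\gamma$ is diagonalizable and not scalar. Its eigenspaces are thus $\Lambda$-modules of dimension at most $3$. As $\gamma$ is unitary, the map $z\mapsto z^{-q}$ permutes its eigenvalues and preserves their multiplicities. If it fixes every eigenvalue, then the eigenspaces are defined over $\Fqq$, mutually orthogonal and non-degenerate.

Suppose that the central involution acts as $-I$. By Result \ref{sl2}(iv), there are two eigenspaces $V_1,V_2$, each a twist of the natural module. Let $\alpha,\beta$ be the eigenvalues, so that $\alpha/\beta$ has order $d$. If $z\mapsto z^{-q}$ interchanged them, then $\alpha\in\Fqq$ and $\alpha/\beta=\alpha^{q+1}\in\Fq$, and $d$ would divide both $q-1$ and $q+1$. Hence $V_1$ and $V_2$ are orthogonal and non-degenerate. An element of order $p$ in $\Lambda$ fixes exactly one of the $q+1$ points of $\cU_3$ on each of the lines $V_1,V_2$. Let $P$ be its fixed point on $V_1$. The generators through $P$ join it to the points of $V_2\cap\cU_3$, so only one of them is fixed. This contradicts Lemma \ref{pel}.

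Thus the central involution acts as $I$. Since $\Lambda$ is not a $p$-group, it has a non-trivial composition factor on some eigenspace $W$. By Result \ref{sl2}(iv), $W$ is a twist of the symmetric square. The other eigenspace has dimension $1$, and $\Lambda$ acts trivially on it. The multiplicities differ, so both eigenspaces are defined over $\Fqq$, orthogonal and non-degenerate. Modules over $\Fqq$ which are isomorphic over $\overline{\mathbb F}_q$ are isomorphic over $\Fqq$. So $W$ has a basis over $\Fqq$ in which $\Lambda$ acts as the matrix group $\Omega(3,q)$. The Gram matrix of the Hermitian form in this basis commutes with $\Omega(3,q)$, and hence is scalar. After rescaling, the basis is orthonormal. Adjoining a unit vector of $W^\perp$ gives an orthonormal frame in which the group is $\fS\times\fC_d$.
\end{proof}

\subsection{The full stabilizer}
\begin{proposition}\label{full}
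Let $d$ be an odd divisor of $q+1$ with $d\ge7$, or let $(q,d)=(19,5)$. If a hemisystem is invariant under $\fS\times\fC_d$, then its stabilizer $\fL$ in $\PGU(4,q)$ is contained in $\fG$.
\end{proposition}
\begin{proof}
We first show that $\fL$ fixes $O$. Suppose that $O'\ne O$ lies in the $\fL$-orbit of $O$. Let $o,o'$ be unit vectors representing these points, and let $U$ be their span. Fix $\lambda\in\Fqq^*$ of order $d$. The group $\fL$ contains the homologies given by
$$\gamma:x\mapsto x+(\lambda-1)\langle x,o\rangle o,\qquad\gamma':x\mapsto x+(\lambda-1)\langle x,o'\rangle o'.$$

Assume that $U$ is degenerate. After rescaling, $o'=o+r$, where $r$ spans the radical of $U$. Choose an isotropic vector $r'\perp o$ with $\langle r,r'\rangle=1$. Both $u_1=\gamma^{-1}\gamma'$ and $u_2=\gamma^{-1}u_1\gamma$ fix $r$ and every vector orthogonal to $r,o,r'$. Moreover,
$$u_j(o)=o+\alpha_jr,\qquad u_j(r')=r'-\bar\alpha_jo+\beta_jr,$$
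with $\alpha_1=\lambda-1$, $\alpha_2=\lambda\alpha_1$ and some $\beta_j\in\Fqq$. So $u_1u_2$ and $u_2u_1$ agree on $r^\perp$, while their values at $r'$ differ by $\alpha_1\bar\alpha_1(\lambda-\bar\lambda)r\ne0$. The commutator of $u_1$ and $u_2$ is therefore a non-trivial elation, contradicting Lemma \ref{pel}.

Hence $U$ is non-degenerate. The group $\Gamma$ generated by $\gamma$ and $\gamma'$ fixes every vector of $U^\perp$. An element of order $p$ in $\Gamma$ would be an elation, so $p\nmid|\Gamma|$. On the line $U$, the group $\Gamma$ induces a subgroup of $\PGU(2,q)\cong\PGL(2,q)$ generated by two elements of odd order $d\ge5$. By Result \ref{sl2}(ii), this subgroup is cyclic, or else it is $A_5$ and $(q,d)=(19,5)$. In the latter case, the stabilizer in $A_5$ of a point of $U\cap\cU_3$ is cyclic of order dividing $18$, and so has order at most $3$. Then $\Gamma$ is transitive on these $20$ points, and hence on the pencil of a point of $U^\perp\cap\cU_3$, which is impossible. In the cyclic case, $\gamma$ and $\gamma'$ have the same two fixed points on $U$, whence $O'\perp O$.

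Thus the $\fL$-orbit of $O$ consists of at most four mutually orthogonal points. Those other than $O$ lie in $\pi$, and the simple group $\fS$ must fix each of them. As $\fS$ fixes no point of $\pi$, the orbit is $\{O\}$.

Now $\fL$ embeds in $\GU(3,q)$. It induces on $\pi$ a group $\bar\fL\le\PGU(3,q)$, with kernel contained in $\fC_{q+1}$. The group $\fL_0=\bar\fL\cap\PSU(3,q)$ contains $\fS$. It is a proper subgroup of $\PSU(3,q)$, since otherwise $\fL$ would contain a Sylow $p$-subgroup of $\GU(3,q)$, and hence an elation. We apply Result \ref{mit} to $\fL_0$, noting that $q\ge13$. Case (i) does not occur, as $\fS$ is simple and absolutely irreducible. Case (ii) does not occur, as a Sylow $p$-subgroup of $\PGU(3,q_0)$ is non-abelian of order at most $q$. Case (iii) does not occur, as $|\fS|>720$ and $q\nmid2520$.

So $\fS$ is the commutator subgroup of $\fL_0$, and it is normal in $\bar\fL$. Therefore $\bar\fL$ permutes the fixed points in $\pi$ of the Sylow $p$-subgroups of $\fS$. These are the $q+1$ points of the conic $x\cdot x=0$ in the subplane $\PG(2,q)$. A projectivity of $\pi$ preserving this set preserves the subplane and the conic, so it is induced by $\fR$. Thus $\fL\le\fG$.
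\end{proof}

\section{Proof of Theorems \ref{main}, \ref{main4} and \ref{main6}}\label{proofs}
In Theorem \ref{main} we have $d=\ha(q+1)\ge3$. By Proposition \ref{conj}, we may assume that the group is $\fS\times\fC_d$. Proposition \ref{m2} gives the existence criterion, and uniqueness for $q>5$. If a hemisystem exists and $q>5$, then $q\ge13$ and $q\equiv1\pmod4$. So $d$ is odd and at least $7$. By Proposition \ref{full}, the full stabilizer is the stabilizer in $\fG$ found in Proposition \ref{m2}.

In Theorem \ref{main4} we have $d=\frac14(q+1)\ge3$, and Propositions \ref{conj} and \ref{m4} give the existence criterion and uniqueness. If $q=2n^2+1$, then $d$ is odd, and either $(q,d)=(19,5)$ or $d>7$. So Proposition \ref{full} applies again.

In Theorem \ref{main6} we have $q\ge41$, so $d=\frac16(q+1)$ is odd and at least $7$. The theorem follows from Propositions \ref{m6} and \ref{full}.\hfill$\square$

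\medskip
For $q>5$, the stabilizers in the three theorems have order dividing $(q^3-q)(q+1)$, which is divisible by neither $q^2$ nor $q^2-q+1$. Hence these hemisystems are not equivalent to any of those in \cite{cp,bgr1,cpa,blmx}.

By a theorem of Lebesgue \cite{leb}, $n^2+1$ is not a perfect power for $n\ge1$. So $q$ is prime in case (i) of Theorem \ref{main}, and for $q>5$ uniqueness identifies the hemisystem with that of \cite{kns,ps}. For a proper prime power $q$, the group $\PSL(2,q)\times C_{(q+1)/2}$ therefore preserves a hemisystem exactly when $2q-1$ is a square. This happens, for instance, for $q=5^2$, $29^2$ and $13^4$.

\end{document}
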